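\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\def\bA{\boldsymbol{A}} \def\bB{\boldsymbol{B}} \def\bC{\boldsymbol{C}}
\def\bF{\boldsymbol{F}} \def\bG{\boldsymbol{G}} \def\bH{\boldsymbol{H}}
\def\bI{\boldsymbol{I}} \def\bQ{\boldsymbol{Q}} \def\bV{\boldsymbol{V}}
\def\ba{\boldsymbol{a}} \def\bb{\boldsymbol{b}} \def\bc{\boldsymbol{c}}
\def\be{\boldsymbol{e}} \def\bff{\boldsymbol{f}} \def\bq{\boldsymbol{q}}
\def\br{\boldsymbol{r}} \def\bs{\boldsymbol{s}} \def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}} \def\bx{\boldsymbol{x}} \def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\mI{\mathcal{I}} \def\mH{\mathcal{H}} \def\E{\mathrm{E}}
\def\ologP{o(\log P)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Degrees of Freedom of the Three-User Interference Channel with
Delayed CSIT: The Exact Value is $9/7$ per Antenna}
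\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sum degrees of freedom (DoF) of the three-user Gaussian
interference channel with independent and identically distributed fading and
delayed channel state information at the transmitters (CSIT). For
single-antenna nodes, earlier work places this value between $6/5$ and $3/2$,
and shows that linear schemes cannot exceed $9/7$. We prove that it is exactly
$9/7$, and more generally $9M/7$ when every node has $M$ antennas. The converse
holds for arbitrary codes. The achievability scheme is linear. It first sends
uncoded data over a time-expanded block, and afterwards chooses a frequency
basis in which the interference stays confined while the desired signals
spread. What the receivers still need then forms a chain of symbols, and we
show that such chains can be delivered from their ends at a cost of $8/9$ of a
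slot per symbol.
\end{abstract}

\section{Introduction}

The capacity of the Gaussian interference channel is known to within one bit
for two users \cite{etw}. For three or more users, much of our understanding
comes from the degrees of freedom (DoF), the growth rate of capacity in the
logarithm of the transmit power. The DoF depend strongly on the channel state
information at the transmitters (CSIT). Three single-antenna pairs have $3/2$
DoF in total when CSIT is instantaneous \cite{cj}. They have only one DoF when
there is no CSIT and the fading is independent and identically distributed
(i.i.d.) \cite{vvno}.

Between these two cases lies \emph{delayed CSIT}, where a channel realization
is reported to the transmitters only after it has expired. Maddah-Ali and Tse
\cite{mat} showed that such reports increase the DoF of the multi-antenna
broadcast channel, and the two-user multiple-input multiple-output (MIMO)
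interference channel was settled in \cite{vvdel}. With three users a new
difficulty appears. The interference at a receiver is a mixture of two
independent signals, so no transmitter can reconstruct it.

The three-user problem was raised by Maleki, Jafar and Shamai \cite{mjs}, who
achieved $9/8$ DoF with single antennas. Abdoli, Ghasemi and Khandani
\cite{agk} improved this to $36/31$. Kang and Choi \cite{kc} obtained $6/5$ by
pairing slots with complementary channel matrices, which is the best value we
are aware of. In the other direction, Lashgari, Avestimehr and Suh \cite{las}
proved that \emph{linear} schemes achieve at most $9/7$. For general codes we
know of no published bound below $3/2$. Unequal numbers of transmit and receive
antennas are studied in \cite{tav,bak}, and a scheme whose DoF grow as the
square root of the number of users is given in \cite{csg}. These works leave
the three-user single-antenna problem open, even among linear schemes.

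A related construction appears in a different setting. Ke and Wang \cite{kw} considered
two-user MIMO interference channels with no CSIT and with reconfigurable
antennas. They divide a time-expanded block into frequency bins by Vandermonde
beamforming and nulling matrices. The interference passes through a static link
and stays in its bins. The desired signal passes through a link that is varied
by antenna switching, and spreads into the bins that are free of interference.
Our channel has neither static links nor antenna switching. We show that with
delayed CSIT the same separation can be arranged after the block has been sent.

Specifically, with $M$ antennas at every node, we obtain the following results.
\begin{enumerate}
\item The sum DoF is exactly $9M/7$ (Theorem~\ref{thm.main}).
\item The bound of \cite{las} holds for all codes and all $M$
(Lemmas~\ref{lem.ratio} and~\ref{lem.conv}).
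\item For every positive even $N$, an explicit linear scheme over $42N+9$ slots
achieves $18NM/(14N+3)$ DoF in total (Lemma~\ref{lem.ach}).
\end{enumerate}

Section~\ref{sec.model} gives the model and describes the earlier ideas that we
use. Section~\ref{sec.main} states the theorem and proves first the converse
and then the achievability. Section~\ref{sec.conc} contains concluding remarks.

Notation: vectors and matrices are in boldface, $\otimes$ is the Kronecker
product, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $\bx^n$
for $(\bx(1),\dots,\bx(n))$. The floor $\lfloor\bx\rfloor$ acts on the real and
imaginary part of each entry. Mutual information, entropy and differential
entropy are $\mI$, $\mH$ and $h$, and logarithms are natural. User indices are
read modulo~$3$. The letter $\kappa$ stands for a finite constant that depends
only on $M$ and the fading law, and may change from line to line. A term
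$\ologP$ never depends on the code or its length.

\section{System Model and Known Results}\label{sec.model}

\subsection{Channel Model}

There are three transmitters and three receivers, each with $M\ge1$ antennas.
In slot $t$, receiver $j$ observes
\begin{align}
\by_j(t)=\sum_{i=1}^3\bH_{ji}(t)\bx_i(t)+\bz_j(t),\qquad j=1,2,3.
\end{align}
The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. The entries of the
$M\times M$ matrices $\bH_{ji}(t)$ are i.i.d.\ over antennas, links and time.
Their common law has a finite second moment and a density on $\mathbb C$
bounded by a constant $f_{\max}$. Rayleigh fading is an example. We write
$\bH(t)$ for the nine matrices of slot $t$.

Transmitter $i$ has a uniformly distributed message $W_i$ of rate $R_i$ for
receiver $i$. The messages, channels and noises are mutually independent. A
code of length $n$ must satisfy
\begin{align}
\frac1n\sum_{t=1}^n\E\|\bx_i(t)\|^2\le P,\qquad i=1,2,3,
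\end{align}
where we take $P\ge1$.

\subsection{Delayed CSIT}

The input $\bx_i(t)$ is an arbitrary measurable function of $(W_i,\bH^{t-1})$.
Receiver $j$ decodes $W_j$ from $(\by_j^n,\bH^n)$. There is no output feedback
and no cooperation. Let $C_\Sigma(P)$ be the supremum of $R_1+R_2+R_3$ over the
rate triples for which the error probability can be made to vanish as
$n\to\infty$. The sum DoF is
\begin{align}
d_\Sigma:=\lim_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\end{align}
The existence of this limit is part of our result.

\subsection{Known Results}

For $M=1$, the results quoted in the introduction read
\begin{align}
\frac65\le d_\Sigma\le\frac32,
\end{align}
where the lower bound is stated in \cite{kc} for Rayleigh fading. Our proofs do
not rely on these bounds, but they borrow from three earlier arguments in
addition to the rank argument of \cite{kw}.

In \cite{kc}, all users send fresh symbols in two matched slots. Each
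transmitter then broadcasts the difference of its two symbols in a slot of its
own, so that six symbols take five slots. Our first phase has the same
proportions. In place of matched slots it uses subspaces of the type introduced
in \cite{cj}, chosen retrospectively; see also \cite{csg}.

In the scheme of Ghasemi, Motahari and Khandani for the X channel \cite{gmk},
one transmitter sends two symbols in two slots while the other repeats one
symbol. A receiver can then cancel the repeated symbol, and is left with a
combination that a single transmitter can reproduce. We use this pattern in
Lemma~\ref{lem.trim} for a new purpose.

The linear bound of \cite{las} follows from a rank ratio inequality: if two
separate single-antenna transmitters use linear precoding with delayed CSIT,
the ranks of their joint signal at two receivers differ by a factor of at most
$3/2$. Lemma~\ref{lem.ratio} is its counterpart for mutual information and
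follows the same outline. The step that requires a new argument is
Lemma~\ref{lem.resample}.

\section{Three-User MIMO Interference Channel with Delayed CSIT}
\label{sec.main}

\begin{theorem}[Sum DoF with Delayed CSIT]\label{thm.main}
The three-user interference channel with $M$ antennas at every node and delayed
CSIT has
\begin{align}
d_\Sigma=\frac{9M}{7}.
\end{align}
This value is approached by linear schemes that give the three users equal
DoF.
\end{theorem}

\begin{IEEEproof}
Summing the inequality of Lemma~\ref{lem.conv} over $j=1,2,3$ gives
$7C_\Sigma(P)\le 9M\log P+\ologP$. Letting $N\to\infty$ in
Lemma~\ref{lem.ach} gives $\liminf_{P\to\infty}C_\Sigma(P)/\log P\ge 9M/7$.
\end{IEEEproof}

\subsection{Converse part}

Fix a code of length $n$. We begin with two auxiliary lemmas. The first says
that a single transmitter is heard about equally well at all receivers. For
transmitter $l$ and receiver $m$, define
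\begin{align}
J_{ml}:=\mI\big(W_l;\{\bH_{ml}\bx_l+\bz_m\}^n\,\big|\,\bH^n\big).
\end{align}

\begin{lemma}\label{lem.single}
For all $l,m,m'$ we have $J_{ml}\le J_{m'l}+\kappa n$.
\end{lemma}

\begin{IEEEproof}
Assume $m\ne m'$. Put $\bw_m=\bH_{ml}\bx_l+\bz_m$ and
$\bB=\bH_{ml}\bH_{m'l}^{-1}$. Then $\bw_m-\bB\bw_{m'}=\bz_m-\bB\bz_{m'}$, so
\begin{align*}
J_{ml}-J_{m'l}&\le\mI(W_l;\bw_m^n|\bw_{m'}^n,\bH^n)\\
&\le h(\{\bz_m-\bB\bz_{m'}\}^n|\bH^n)-h(\bz_m^n)\\
&=n\,\E\log\frac{\det(\bH_{ml}^\dagger\bH_{ml}+\bH_{m'l}^\dagger\bH_{m'l})}
{|\det\bH_{m'l}|^2}.
\end{align*}
The expected logarithm of the numerator is bounded above because the entries
have a finite second moment. For the denominator, note that a channel entry $g$
satisfies $\E\log|\alpha g+\beta|\ge\log|\alpha|-\pi f_{\max}/2$ for all
$\alpha\ne0$ and $\beta$, since the integral of $\log|w|$ over the unit disc is
$-\pi/2$. A determinant is an affine function of its first entry, with slope
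equal to the complementary minor. Induction on $M$ therefore gives
$\E\log|\det\bH_{m'l}|\ge-M\pi f_{\max}/2$.
\end{IEEEproof}

The second lemma says that a receiver which gains little information in a slot
can locate the \emph{whole} input of that slot accurately. The reason, as in
the aligned image set argument of \cite{dj}, is that two distant inputs rarely
have close images under a channel that the transmitters do not know.

\begin{lemma}\label{lem.resample}
Let $\bH$ be distributed as $\bH(t)$, and let $\bG=[\bH_{ji},\bH_{jk}]$ with
$i\ne k$. Let $\bx\in\mathbb C^{2M}$ and $S$ be random, let
$\bz\sim\mathcal{CN}(\boldsymbol 0,\bI_M)$, and suppose that $(\bx,S)$, $\bH$
and $\bz$ are independent. Put $\br=\bG\bx+\bz$. Using independent randomness,
draw $\hat\bx$ from the conditional law of $\bx$ given $(S,\bH,\br)$. Then
\begin{align}
\mI(\bx;\br|S,\bH)\ge M\,\E\log(1+\|\bx-\hat\bx\|^2)-\kappa .
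\end{align}
\end{lemma}

\begin{IEEEproof}
Let $\be=\bx-\hat\bx$. By construction, $(\hat\bx,S,\bH,\br)$ has the same law
as $(\bx,S,\bH,\br)$. Hence $\bH$ is independent of $(\hat\bx,S)$, and
$\br-\bG\hat\bx$ has the law of $\bz$. Since $\bG\be=(\br-\bG\hat\bx)-\bz$,
\begin{align}
\E\|\bG\be\|^2\le4M.\label{eq.Ge}
\end{align}
Next,
\begin{align}
\mI(\bx;\br|S,\bH)&\ge\mI(\bx;\hat\bx|S,\bH)\label{eq.r1}\\
&=\mI(\bx;\hat\bx,\bH|S)\label{eq.r2}\\
&\ge\mI(\bx;\bH|\hat\bx,S)\label{eq.r3}\\
&=\mI(\bH;\bx,\hat\bx,S)\label{eq.r4}\\
&\ge\mI(\bG;\be),\label{eq.r5}
\end{align}
where:
\begin{itemize}
\item \eqref{eq.r1} and \eqref{eq.r5} are data processing inequalities;
\item \eqref{eq.r2} uses the independence of $\bH$ and $(\bx,S)$;
\item \eqref{eq.r3} is the chain rule;
\item \eqref{eq.r4} uses the independence of $\bH$ and $(\hat\bx,S)$.
\end{itemize}

For a fixed $\ba\in\mathbb C^{2M}$, let $\varphi(\ba)=\E\exp(-\|\bG\ba\|^2)$.
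This is a product of $M$ factors, one for each row of $\bG$, and each factor is
at most one. If $\ba\neq\boldsymbol 0$, some entry satisfies
$|a_m|^2\ge\|\ba\|^2/(2M)$. Integrating over the $m$th entry of the row shows
that each factor is also at most
$\pi f_{\max}/|a_m|^2\le2\pi Mf_{\max}/\|\ba\|^2$. Thus
\begin{align}
\varphi(\ba)\le\left(\frac{1+2\pi Mf_{\max}}{1+\|\ba\|^2}\right)^M.
\label{eq.phi}
\end{align}
For each $\ba$, the function $\exp(-\|\bG\ba\|^2)/\varphi(\ba)$ is a
probability density with respect to the law of $\bG$. Nonnegativity of relative
entropy therefore gives
\begin{align*}
\mI(\bG;\be)\ge\E\log\frac{\exp(-\|\bG\be\|^2)}{\varphi(\be)}
=-\E\|\bG\be\|^2-\E\log\varphi(\be).
\end{align*}
Substituting \eqref{eq.Ge} and \eqref{eq.phi} proves the lemma.
\end{IEEEproof}

Now let $\{i,j,k\}=\{1,2,3\}$, and remove the signal of transmitter $j$ from
the outputs of receivers $j$ and $i$. With $\bx=[\bx_i^T,\bx_k^T]^T$,
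$\bG=[\bH_{ji},\bH_{jk}]$ and $\bG'=[\bH_{ii},\bH_{ik}]$, what remains is
\begin{align}
\br(t)=\bG(t)\bx(t)+\bz_j(t),\qquad \br'(t)=\bG'(t)\bx(t)+\bz_i(t).
\end{align}
Put $W=(W_i,W_k)$ and
\begin{align}
\Delta:=\mI(W;\br^n|\bH^n),\qquad\Delta':=\mI(W;\br'^n|\bH^n).
\end{align}

\begin{lemma}\label{lem.ratio}
Every code satisfies $2\Delta'\le3\Delta+n\,\ologP$.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: the resolution at receiver $j$.}
Let $S(t)=(\br^{t-1},\bH^{t-1})$. The channels after slot $t$ are independent
of $(W,\br^t,\bH^t)$, so
\begin{align*}
\Delta=\sum_{t=1}^n\big[h(\br(t)|S(t),\bH(t))-h(\bz_j(t))\big]
=\sum_{t=1}^n\mI(\bx(t);\br(t)|S(t),\bH(t)).
\end{align*}
Because CSIT is delayed, $\bH(t)$ is independent of $(\bx(t),S(t))$, and
Lemma~\ref{lem.resample} applies to every term. It produces
$\hat\bx(t)=[\hat\bx_i(t)^T,\hat\bx_k(t)^T]^T$, a function of $(\br^t,\bH^t)$
and of independent randomness. Define
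\begin{align*}
u(t)=\left\lceil\tfrac12\log(1+\|\bx(t)-\hat\bx(t)\|^2)\right\rceil,
\qquad\rho(t)=\exp(u(t)).
\end{align*}
Then $\rho(t)\ge\max(1,\|\bx(t)-\hat\bx(t)\|)$, and Lemma~\ref{lem.resample}
gives
\begin{align}
2M\sum_{t=1}^n\E u(t)\le\Delta+\kappa n.\label{eq.usum}
\end{align}
The power constraint implies $\Delta\le nM\log P+\kappa n$. A nonnegative
integer variable with mean $\mu$ has entropy at most $1+\log(1+\mu)$. By
\eqref{eq.usum} and concavity,
\begin{align}
\mH(u^n)\le n\,\ologP.\label{eq.Hu}
\end{align}

\emph{Step 2: the coarse parts of the inputs.}
For $l\in\{i,k\}$ let $\bq_l(t)=\lfloor\bx_l(t)/\rho(t)\rfloor$. Each real
coordinate of $\bq_l(t)-\lfloor\hat\bx_l(t)/\rho(t)\rfloor$ lies in
$\{-1,0,1\}$, so $\mH(\bq_l^n|\hat\bx^n,u^n)\le2Mn\log3$. Also, $\bq_l^n$ is a
function of $(W_l,u^n,\bH^n)$. Hence
\begin{align}
\mH(\bq_l^n|u^n,\bH^n)&\le\mI(\bq_l^n;\hat\bx^n|u^n,\bH^n)+\kappa n\nonumber\\
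&\le\mI(W_l;\hat\bx^n|u^n,\bH^n)+\kappa n\nonumber\\
&\le\mI(W_l;\hat\bx^n|\bH^n)+\mH(u^n)+\kappa n\nonumber\\
&\le\mI(W_l;\br^n|\bH^n)+n\,\ologP.\label{eq.coarse}
\end{align}
The last line uses data processing and \eqref{eq.Hu}.

\emph{Step 3: the fine parts of the inputs.}
Let $\bq=[\bq_i^T,\bq_k^T]^T$, so that
$\|\bx(t)-\rho(t)\bq(t)\|^2\le4M\rho(t)^2$. The noise $\bz_i^n$ is independent
of $(W,\bH^n,\hat\bx^n)$, and therefore of $(W,\bH^n,u^n,\bq^n)$. Given $u(t)$
and $\bG'(t)$, the vector $\br'(t)-\rho(t)\bG'(t)\bq(t)$ has second moment at
most $M+4M\rho(t)^2\|\bG'(t)\|^2$. The Gaussian bound on differential entropy
yields
\begin{align}
\mI(W;\br'^n|\bq^n,u^n,\bH^n)
&\le\sum_{t=1}^nM\,\E\log\big(1+4\rho(t)^2\|\bG'(t)\|^2\big)\nonumber\\
&\le2M\sum_{t=1}^n\E u(t)+\kappa n\le\Delta+\kappa n,\label{eq.fine}
\end{align}
where we used $\rho(t)\ge1$ and then \eqref{eq.usum}.

\emph{Step 4: combining the bounds.}
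Giving $(u^n,\bq^n)$ to the observer of $\br'^n$ and applying
\eqref{eq.Hu}--\eqref{eq.fine}, we get
\begin{align}
\Delta'&\le\mH(u^n)+\mH(\bq_i^n|u^n,\bH^n)+\mH(\bq_k^n|u^n,\bH^n)
+\mI(W;\br'^n|\bq^n,u^n,\bH^n)\nonumber\\
&\le\mI(W_i;\br^n|\bH^n)+\mI(W_k;\br^n|\bH^n)+\Delta+n\,\ologP.
\label{eq.comb}
\end{align}
By the chain rule, the first two terms of \eqref{eq.comb} equal $\Delta-J_{jk}$
and $\Delta-J_{ji}$. Independence of $W_i$ and $W_k$, together with
Lemma~\ref{lem.single}, gives
\begin{align*}
\Delta'\le J_{ii}+J_{ik}\le J_{ji}+J_{jk}+\kappa n.
\end{align*}
Thus \eqref{eq.comb} implies $\Delta'\le3\Delta-\Delta'+n\,\ologP$.
\end{IEEEproof}

\begin{lemma}[Converse part of Theorem~\ref{thm.main}]\label{lem.conv}
For $\{i,j,k\}=\{1,2,3\}$, every achievable rate triple satisfies
\begin{align}
3R_j+2R_i+2R_k\le3M\log P+\ologP.
\end{align}
\end{lemma}

\begin{IEEEproof}
By Fano's inequality at receiver $j$, with $\epsilon_n\to0$,
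\begin{align}
n(R_j-\epsilon_n)&\le\mI(W_1,W_2,W_3;\by_j^n|\bH^n)
-\mI(W;\by_j^n|W_j,\bH^n)\nonumber\\
&\le nM\log P+\kappa n-\Delta.\label{eq.f1}
\end{align}
Give $W_j$ to receiver $i$, and give $(W_i,W_j)$ to receiver $k$. Fano's
inequality and Lemma~\ref{lem.single} yield
\begin{align}
n(R_i+R_k-\epsilon_n)&\le\mI(W_i;\br'^n|\bH^n)+J_{kk}\nonumber\\
&\le\mI(W_i;\br'^n|\bH^n)+J_{ik}+\kappa n=\Delta'+\kappa n.\label{eq.f2}
\end{align}
Add three times \eqref{eq.f1} to twice \eqref{eq.f2}, apply
Lemma~\ref{lem.ratio}, divide by $n$, and let $n\to\infty$.
\end{IEEEproof}

\subsection{Achievability: from a time-expanded block to a chain}
\label{sec.block}

We describe the scheme without noise, and restore the noise in the proof of
Lemma~\ref{lem.ach}. Let $\bs_i$ be the vector of all data of transmitter $i$.
A \emph{symbol of transmitter $i$} is a vector $\bA\bs_i\in\mathbb C^M$, where
the matrix $\bA$ is determined by the channels of the slots already completed.
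Transmitter $i$ can compute any such symbol. A receiver \emph{knows} a vector
if it can obtain that vector, for all values of the data, by applying a
channel-dependent linear map to its outputs.

To \emph{send} $\bA\bs_i$ means to transmit $\bA\bs_i/\max(1,\|\bA\|)$. The
power constraint then holds whenever $\|\bs_i\|^2\le P$. The scale factor is
positive and depends only on past channels, so we absorb it into the channel
matrices of the current slot. Given the past, their entries remain independent
and have densities. In particular, these matrices are almost surely invertible.

A \emph{block} consists of $2N$ slots, numbered $t=0,\dots,2N-1$, in each of
which every transmitter sends a fresh data symbol. Stack the inputs and outputs
of the block as $\tilde\bx_i,\tilde\by_j\in\mathbb C^{2NM}$, and let
$\tilde\bH_{ji}=\mathrm{diag}(\bH_{ji}(0),\dots,\bH_{ji}(2N-1))$.

Each block has an \emph{offset} $\sigma\in\{0,1,2\}$. Once the block is over,
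all nodes compute beamforming matrices $\bV_p$ and nulling matrices $\bQ_p$, of
size $M\times2NM$, as follows. Start from $\bV_\sigma=[1,\dots,1]\otimes\bI_M$,
and for $\sigma\le p<\sigma+3N$ put
\begin{align}
\bQ_p=\bV_p\tilde\bH_{p+2,p}^{-1},\qquad
\bV_{p+1}=\bQ_p\tilde\bH_{p+2,p+1}.\label{eq.rec}
\end{align}
The position $p$ is an integer, and is reduced modulo $3$ only where it names a
user. Define
\begin{align}
\bv_p=\bV_p\tilde\bx_p,\qquad\sigma\le p\le\sigma+3N.\label{eq.chain}
\end{align}
Then $\bv_p$ is a symbol of transmitter $p$. For $j\equiv p+2$, the recursion
\eqref{eq.rec} gives
\begin{align}
\bQ_p\tilde\by_j=\bQ_p\tilde\bH_{jj}\tilde\bx_j+(\bv_p+\bv_{p+1}).
\label{eq.null}
\end{align}
To clean this equation, receiver $j$ needs only the sum $\bv_p+\bv_{p+1}$. This
motivates the following definitions.

A \emph{chain} is a sequence of symbols at consecutive integer positions, in
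which the symbol at position $p$ belongs to transmitter $p$. The \emph{edge}
between positions $p$ and $p+1$ has \emph{label} $p+2$ modulo $3$, which is the
user that owns neither endpoint. Distinct edges with the same label have no
common endpoint. A chain is \emph{delivered} if every receiver $j$ knows
\begin{enumerate}
\item[D1)] the sum of the two symbols on each edge with label $j$, and
\item[D2)] each symbol that lies on no edge with label $j$.
\end{enumerate}
Condition D2) covers, in particular, all symbols of transmitter $j$.

\begin{lemma}\label{lem.rank}
With probability one, if the chain \eqref{eq.chain} is delivered, then every
receiver $j$ knows $\tilde\bx_j$.
\end{lemma}

\begin{IEEEproof}
Consider the positions $\sigma\le p<\sigma+3N$. By D2), receiver $j$ knows
$\bV_p\tilde\bx_j$ for the $N$ positions with $p\equiv j$. By D1) and
\eqref{eq.null}, it knows $\bQ_p\tilde\bH_{jj}\tilde\bx_j$ for the $N$
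positions with $p+2\equiv j$. Together these form $\tilde\bA_j\tilde\bx_j$,
where $\tilde\bA_j$ is square of size $2NM$.

After multiplication by powers of the determinants of the cross links,
$\det\tilde\bA_j$ is a polynomial in the channel entries. A nonzero polynomial
vanishes only on a set of measure zero. It therefore suffices to find one
realization with invertible cross links and $\det\tilde\bA_j\ne0$. As in
\cite{kw}, we choose one that produces a Fourier matrix. Let $\omega$ be a
primitive $2N$th root of unity, and take
\begin{align}
\bH_{\sigma+1,\sigma}(t)=\omega^t\bI_M,\qquad
\bH_{11}(t)=\bH_{22}(t)=\bH_{33}(t)=\omega^{Nt}\bI_M,\label{eq.witness}
\end{align}
with the other five cross links equal to $\bI_M$. Write
$\bff_m=[1,\omega^m,\dots,\omega^{(2N-1)m}]$.

In \eqref{eq.rec}, the link $(p+2,p)$ is always the identity. The link
$(p+2,p+1)$ differs from the identity exactly when $p\equiv\sigma+2$. Hence,
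with $m=\lfloor(p-\sigma)/3\rfloor$,
\begin{align*}
\bV_p=\bQ_p=\bff_m\otimes\bI_M,\qquad
\bQ_p\tilde\bH_{jj}=\bff_{m+N}\otimes\bI_M.
\end{align*}
Within each residue class of $p$, the index $m$ runs over $0,\dots,N-1$. So
$\tilde\bA_j$ is the Kronecker product of the $2N\times2N$ Fourier matrix with
$\bI_M$, which is invertible.
\end{IEEEproof}

Broadcasting the $3N+1$ symbols of the chain one at a time would deliver it.
This gives $6N$ data symbols in $5N+1$ slots, and so recovers the value $6/5$
per antenna in the limit. We now deliver chains faster.

\subsection{Achievability: delivering chains from their ends}

The next lemma removes three end symbols in two slots. It leaves one residual
symbol, which one of the receivers already knows.

\begin{lemma}[Trimming]\label{lem.trim}
Let $\{i,j,k\}=\{1,2,3\}$. In a collection of chains, take three distinct edges
with label $j$. Let their symbols be $(\ba_l,\bb_l)$, $l=1,2,3$, where $\ba_l$
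belongs to transmitter $i$ and $\bb_l$ to transmitter $k$. Suppose that
$\ba_1$, $\ba_2$ and $\bb_3$ are end symbols of their chains. After two slots
one can almost surely form
\begin{itemize}
\item a new collection of chains, in which $\ba_1,\ba_2,\bb_3$ are deleted and
$\bb_1,\bb_2,\ba_3$ are replaced by other symbols of the same transmitters, and
\item a residual symbol $\bc$ of transmitter $i$, which receiver $j$ knows from
these two slots alone,
\end{itemize}
with the following property. If the new collection is delivered and all
receivers know $\bc$, then the old collection is delivered.
\end{lemma}

\begin{IEEEproof}
The three edges have the same label, so their six endpoints are distinct. In
slot $l=1,2$, transmitter $i$ sends $\ba_l$, transmitter $k$ sends $\bb_3$, and
transmitter $j$ is silent. Receiver $j$ obtains
\begin{align}
\bw_l=\ba_l+\bB_l\bb_3,\qquad\bB_l:=\bH_{ji}(l)^{-1}\bH_{jk}(l),\qquad l=1,2.
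\end{align}
After the two slots, the transmitters know $\bB_1$ and $\bB_2$. Define
\begin{align}
\bb_1'&=\bb_1-\bB_1\bb_3,&\bb_2'&=\bb_2-\bB_2\bb_3,\label{eq.new1}\\
\ba_3'&=\ba_3-\bB_1^{-1}\ba_1,&\bc&=\bB_1^{-1}\ba_1-\bB_2^{-1}\ba_2.
\label{eq.new2}
\end{align}
The symbols in \eqref{eq.new1} belong to transmitter $k$, and those in
\eqref{eq.new2} belong to transmitter $i$. Delete $\ba_1,\ba_2,\bb_3$, and
replace $\bb_1,\bb_2,\ba_3$ by their primed versions. As the deleted symbols
are ends, the result is a collection of chains that has lost exactly the three
chosen edges. Receiver $j$ knows $\bc=\bB_1^{-1}\bw_1-\bB_2^{-1}\bw_2$.

Suppose now that the new collection is delivered and that all receivers know
$\bc$.

\emph{Receiver $j$.} In the new collection, $\bb_1',\bb_2',\ba_3'$ lie on no
edge with label $j$. By D2), receiver $j$ knows them. It computes
\begin{align*}
\ba_1+\bb_1=\bw_1+\bb_1',\qquad
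\ba_2+\bb_2=\bw_2+\bb_2',\qquad
\ba_3+\bb_3=\bB_1^{-1}\bw_1+\ba_3'.
\end{align*}
Its other requirements involve none of the six positions, and are the same in
both collections.

\emph{Receiver $m\in\{i,k\}$.} From the two slots it knows $\ba_l+\bC_l\bb_3$
for $l=1,2$, where $\bC_l=\bH_{mi}(l)^{-1}\bH_{mk}(l)$. It computes
\begin{align}
\bB_1^{-1}(\ba_1+\bC_1\bb_3)-\bB_2^{-1}(\ba_2+\bC_2\bb_3)-\bc
=(\bB_1^{-1}\bC_1-\bB_2^{-1}\bC_2)\bb_3.
\end{align}
Given all other channels up to the second slot, the matrix on the right is a
bijective affine function of $\bH_{mk}(2)$. It therefore has a density, and is
almost surely invertible. So receiver $m$ knows $\bb_3$, and then also $\ba_1$
and $\ba_2$.

Receiver $m$ thus knows the three deleted symbols. By
\eqref{eq.new1}--\eqref{eq.new2}, it also knows the difference between the old
and the new symbol at every surviving position. The two collections have the
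same edges with label $m$. Hence D1) and D2) for the new collection imply D1)
and D2) for the old one.
\end{IEEEproof}

Residual symbols are disposed of three at a time.

\begin{lemma}[Exchange]\label{lem.exchange}
Let $\bc_1,\bc_2,\bc_3$ be symbols of three different transmitters, and suppose
that receiver $j$ knows $\bc_j$ for each $j$. After two more slots, all
receivers almost surely know all three symbols.
\end{lemma}

\begin{IEEEproof}
All three symbols are sent simultaneously in both slots. Receiver $j$ subtracts
the contribution of $\bc_j$. It is left with a $2M\times2M$ linear system for
the other two symbols. Given the past, the coefficients are independent and
have densities, so the system is almost surely invertible.
\end{IEEEproof}

\begin{lemma}[Achievability part of Theorem~\ref{thm.main}]\label{lem.ach}
For every positive even $N$, each of the three users can simultaneously achieve
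$18NM/(42N+9)$ DoF.
\end{lemma}

\begin{IEEEproof}
\emph{Phase 1.} Send nine blocks, three with each offset $\sigma=0,1,2$. This
takes $18N$ slots and carries $18N$ data symbols for each user. It produces
nine chains with $3N+1$ symbols each.

\emph{Phase 2.} This phase has $3N/2$ rounds, and each round removes both end
symbols of every chain. After $s<3N/2$ rounds, a chain with offset $\sigma$
occupies the positions $\sigma+s,\dots,\sigma+3N-s$, and has at least two
edges. Its leftmost edge has label $\sigma+s+2$, and its rightmost edge has
label $\sigma-s+1$. Since every offset occurs three times, each label $j$
occurs on exactly three leftmost edges and exactly three rightmost edges.

On an edge with label $j$, the left symbol belongs to transmitter $j+1$ and the
right symbol to transmitter $j+2$. For $j=1,2,3$ in turn, apply
Lemma~\ref{lem.trim} twice, always to the current symbols of the chains:
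\begin{enumerate}
\item to two of the leftmost edges and one of the rightmost edges with label
$j$, taking $(i,k)=(j+1,j+2)$, which leaves a residual $\bc_j$ at transmitter
$j+1$;
\item to the other two rightmost edges and the remaining leftmost edge with
label $j$, taking $(i,k)=(j+2,j+1)$, which leaves a residual $\bc_j'$ at
transmitter $j+2$.
\end{enumerate}
Here ``leftmost'' and ``rightmost'' refer to the start of the round. These six
applications use each of the eighteen end edges once, and take twelve slots.

Receiver $j$ knows $\bc_j$ and $\bc_j'$. Each of the triples
$(\bc_1,\bc_2,\bc_3)$ and $(\bc_1',\bc_2',\bc_3')$ is held by three different
transmitters. By Lemma~\ref{lem.exchange}, four more slots make all six
residuals known to all receivers. A round thus takes $16$ slots, and Phase 2
takes $24N$ slots.

\emph{Phase 3.} Every chain now consists of one symbol. Send these nine symbols
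one at a time, in nine slots.

\emph{Decoding.} Only finitely many almost sure events have been used, so we
may assume that all of them hold. The final collection of chains is delivered
by Phase 3, and all receivers know all residuals. Applying
Lemma~\ref{lem.trim} to the trimming steps in reverse order shows that the nine
original chains are delivered. By Lemma~\ref{lem.rank}, receiver $j$ knows
$\bs_j\in\mathbb C^{18NM}$. The total number of slots is
\begin{align}
T=18N+24N+9=42N+9.
\end{align}

\emph{Noise.} We have constructed a matrix $\bF_j$, determined by the channels
of the $T$ slots, that maps the noiseless outputs of receiver $j$ to $\bs_j$.
It has full row rank and does not depend on $P$. The transmitted signals do not
depend on the noise. Applying $\bF_j$ to the actual outputs therefore gives
$\bs_j+\bF_j\tilde\bz_j$, where $\tilde\bz_j$ is the stacked noise of the $T$
slots. Repeating the scheme gives each user an interference-free memoryless
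channel whose state $\bF_j$ is known at the receiver.

Take $\bs_j$ uniform on the ball $\|\bs_j\|^2\le P$. For a fixed state, the
mutual information of this channel is nonnegative and at least
\begin{align*}
h(\bs_j)-h(\bF_j\tilde\bz_j)=18NM\log P-\gamma(\bF_j),
\end{align*}
where $\gamma(\bF_j)$ is finite and independent of $P$. By Fatou's lemma, the
mutual information averaged over the state is at least $(18NM-o(1))\log P$.
Coding across repetitions achieves this rate per $T$ slots.
\end{IEEEproof}

\subsection{Discussion}

\subsubsection{Frequency domain interpretation}
Let $M=1$. Three steps of \eqref{eq.rec} multiply the $t$th entry of $\bV_p$ by
\begin{align*}
\lambda(t)=\frac{H_{32}(t)H_{13}(t)H_{21}(t)}{H_{31}(t)H_{12}(t)H_{23}(t)}.
\end{align*}
Up to column scalings, the beamforming rows of each transmitter therefore form
a Vandermonde matrix with nodes $\lambda(0),\dots,\lambda(2N-1)$. This is the
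construction of \cite{cj} applied after transmission, and the sequence $\bV_p$
is an alignment chain of the kind studied in \cite{wgj}.

If the powers of $\lambda(t)$ are regarded as frequency bins, a cross link
moves a signal by at most one bin, whereas a direct link spreads it. The
realization \eqref{eq.witness} is the extreme case, in which the direct links
exchange the two halves of the band. This is the separation that antenna
switching creates in \cite{kw}. There the bins are known in advance, and the
interferer leaves some of them empty. Here they are known only afterwards, so
the interference in half of them must be supplied to the receivers. The chain
records this interference.

\subsubsection{The source of the gain}
A round removes $18$ symbols in $16$ slots. A block of $2N$ slots therefore
needs about $\frac89\cdot3N$ further slots, and
\begin{align*}
\frac{6N}{2N+\frac89\cdot3N}=\frac97.
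\end{align*}
Trimming needs end symbols, and it creates a new end for each one that it
removes. The same step can thus be repeated along the whole chain without loss.
By comparison, the three differences produced by a matched pair of slots in
\cite{kc} form a triangle, which has no end.

\subsubsection{Length of the time expansion}
The sum DoF in Lemma~\ref{lem.ach} equals $\frac{9M}{7}(1-\frac9T)$. Already
$N=4$, with $T=177$ slots, gives $72M/59>6M/5$. The scheme never waits for a
particular channel realization, and of the fading law it uses only the
existence of a density.

\subsubsection{The loss of DoF due to delay}
For single-antenna nodes, the sum DoF is $1$ with no CSIT, $9/7$ with delayed
CSIT, and $3/2$ with instantaneous CSIT. Completely outdated channel knowledge
thus retains $4/7$ of the gain that instantaneous knowledge provides.

\section{Conclusions}\label{sec.conc}

We showed that the three-user interference channel with delayed CSIT and $M$
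antennas at every node has $9M/7$ DoF in total. The converse bounds the ratio
between the information that two separate transmitters convey to two receivers,
for arbitrary codes. The scheme applies frequency domain nulling
retrospectively, and then delivers the resulting chains by trimming their ends.
Linear coding is therefore optimal for the sum DoF. We have not determined the
entire DoF region, nor the exact sum DoF for more than three users or for
unequal numbers of antennas.

\end{document}
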